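\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\newcommand{\CONV}{\operatorname{conv}}
\newcommand{\DIAM}{\operatorname{diam}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Borsuk numbers of finite and infinite sets]{BORSUK NUMBERS OF FINITE AND INFINITE SETS IN MINKOWSKI SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Borsuk number of a finite dimensional real normed space is the least number of parts that suffices to split each bounded set into sets of smaller diameter. If only finite sets are admitted, one obtains the finite Borsuk number, which is the largest chromatic number of a finite diameter graph. Swanepoel raised the question whether the two numbers can differ. We prove that they agree for all norms on $\bR^n$ if and only if $n \le 2$. In particular, there is a three-dimensional space in which five parts suffice for every finite set, whereas a countable compact set needs six. Moreover, for every $n \ge 3$ we obtain a smooth and strictly convex norm on $\bR^n$ with Borsuk number at least $2^{n-2}+1$ and finite Borsuk number at most $2n$. Up to a polynomial factor, this is the largest possible ratio. In high dimensions, exponential gaps occur even for almost Euclidean norms.
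\end{abstract}

\maketitle


\section{Introduction}

Borsuk's problem \cite{Borsuk} asks how many parts are needed to split a bounded set into sets of smaller diameter. For a finite set this is a coloring problem: one joins the pairs of points that realize the diameter and asks for the chromatic number of the resulting graph. For an infinite set one also has to separate the pairs that almost realize the diameter. Accordingly, a Minkowski space has a Borsuk number $b$ and a finite Borsuk number $b_f \le b$. Kalai \cite[Problem~2.2]{Kalai} asked whether they coincide in Euclidean spaces, and he suggested looking for a gap in some extension or variation of the problem. Swanepoel \cite[Section~3.1]{Swanepoel} raised the question whether they can differ in any finite dimensional normed space, noting that there was no evidence in either direction.

In this article we answer Swanepoel's question in every dimension. For each $n \ge 3$ we construct a norm on $\bR^n$ with $b_f=5 \cdot 2^{n-3}$ and $b=6 \cdot 2^{n-3}$ (Theorem~\ref{thm_gap}). Since $b=b_f$ holds in all normed planes, the dimension three is optimal. Then we show that the gap can be almost as large as the known upper bound for $b$ permits: there are smooth and strictly convex norms on $\bR^n$ with $b \ge 2^{n-2}+1$ and $b_f \le 2n$ (Theorem~\ref{thm_generic} and Corollary~\ref{cor_exp}). An exponential gap persists for norms within a fixed factor $1+\varepsilon$ of the Euclidean norm (Corollary~\ref{cor_eucl}). For polyhedral norms, in contrast, the problem does reduce to finite sets. The Euclidean case itself remains open; it is one of the questions collected in the last section.

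Let us briefly review what is known. In Euclidean $n$-space, $n+1$ parts suffice if $n \le 3$; see \cite{Borsuk,Eggleston}, and \cite{HR} for a simpler argument for finite sets. The counterexample of Kahn and Kalai \cite{KK} is a finite set, and so are those in dimensions $65$, $64$ and $63$ from \cite{Bondarenko,JB,Ji}. The nine-dimensional counterexample announced in \cite{OpenAI} is an infinite compact set, which adds interest to the comparison of $b$ and $b_f$. The study of Borsuk's problem in Minkowski spaces goes back to Gr\"unbaum \cite{Gruenbaum}. He proved that in a normed plane $b$ equals the largest cardinality of an equilateral set, so that $b=b_f$. The recent proof of Hadwiger's covering conjecture in dimension three \cite{AHZ} implies $b \le 8$ for $n=3$. In general, the covering estimates of Rogers and Zong \cite{RZ} give
\begin{equation}\label{eq_RZ}
b=O(2^n n \log n);
\end{equation}
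see \cite[Section~3.1]{Swanepoel}.

Our second construction builds on work about norms that are typical in the sense of Baire category. Matou\v{s}ek \cite{Matousek} and Alon, Buci\'c and Sauermann \cite{ABS} showed that the unit vectors of such norms satisfy few linear relations, and we use the method from \cite{ABS} of shifting the facets of a polytope with small facets. Alon, Buci\'c and Davies \cite{ABD} proved that the whole unit distance graph of a typical norm on $\bR^n$ is $2n$-colorable, which gives $b_f \le 2n$ for these norms. These results do not provide a large value of $b$. Therefore we apply Baire's theorem inside a closed family of norms for which $b$ is large, and the main task is to perform the perturbations without leaving this family. For that we combine the acute sets of Gerencs\'er and Harangi \cite{GH} with graphs of large girth and large chromatic number \cite{Erdos,NR}. The vertices of these graphs are placed on short arcs; similar devices have been used to produce many strictly antipodal pairs \cite{CKSW,BLN}.

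It should be kept in mind that an individual set can easily need more parts than all of its finite subsets. The Euclidean sphere is an example, and a related phenomenon is familiar from the theory of Borel chromatic numbers \cite{KST}. In order to separate $b$ from $b_f$, one has to control all finite subsets of the space at once.


\section{Definitions and notations}

A \emph{Minkowski space} is a pair $(\bR^n,N)$, where $N$ is a norm. We write $o$ for the origin, $\langle\cdot,\cdot\rangle$ for the standard scalar product and $|\cdot|$ for the Euclidean norm. The norm $N$ is \emph{strictly convex} if its unit sphere contains no proper segment, \emph{smooth} if its unit ball has only one supporting hyperplane at every boundary point, and \emph{polyhedral} if its unit ball is a polytope. It is smooth if and only if the dual norm is strictly convex. The set $\cN$ of all norms on $\bR^n$ is a complete metric space with respect to the distance $\max_{|x|=1} |\log N(x)-\log N'(x)|$. All limits of norms refer to this metric.

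For a bounded set $S \subseteq \bR^n$ with at least two points, let $\DIAM_N(S)=\sup\{N(x-y): x,y \in S\}$, and let $b_N(S)$ be the least number of sets of smaller diameter that cover $S$. The \emph{Borsuk number} and the \emph{finite Borsuk number} of $(\bR^n,N)$ are
$$
b(N)=\max\{b_N(S): S \mbox{ bounded}\} \quad\mbox{ and }\quad b_f(N)=\max\{b_N(S): S \mbox{ finite}\}.
$$
Neither scaling nor taking the closure changes $b_N(S)$, so that it suffices to consider compact sets of diameter $1$.

If $V$ is finite and $\DIAM_N(V) \le 1$, then the \emph{diameter graph} $G_N(V)$ has the vertex set $V$, and $v,w \in V$ are adjacent if $N(v-w)=1$. If it has an edge, then its chromatic number $\chi(G_N(V))$ equals $b_N(V)$. Every edge $vw$ gives rise to two supporting spheres of $V$: the ball of radius $1$ about either endpoint contains $V$ and has the other endpoint on its boundary. The first part of the following lemma rests on this observation.

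\begin{lemma}\label{lem_basics}
Let $(\bR^n,N)$ be a Minkowski space.
\begin{enumerate}[label={(\alph*)}]
\item Suppose that $N$ is strictly convex, that $vw$ is an edge of $G_N(V)$, and that $f$ is a linear functional with $|f| \le N$ and $f(v-w)=1$. Then $v$ is the only maximizer and $w$ is the only minimizer of $f$ on $V$. In particular, the vector $v-w$ determines the pair $(v,w)$.\label{b_support}
\item If $N$ is a limit of norms $N_i$ with $b(N_i) \ge m$, then $b(N) \ge m$.\label{b_closed}
\item The norm $N'(x,z)=\max\{N(x),|z|\}$ on $\bR^n \times \bR$ satisfies $b(N')=2b(N)$ and $b_f(N')=2b_f(N)$.\label{b_product}
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{b_support}, note that the ball of radius $1$ about $w$ contains $V$, and that $f$ attains its maximum on this strictly convex ball only at $v$. The claim on $w$ follows by symmetry. Since a suitable $f$ exists and can be chosen depending only on $v-w$, we obtain the last assertion.

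To prove \ref{b_closed}, choose compact sets $S_i \ni o$ with $\DIAM_{N_i}(S_i)=1$ and $b_{N_i}(S_i) \ge m$. After passing to a subsequence, they converge in the Hausdorff metric to a compact set $S$ with $\DIAM_N(S)=1$. Assume that $S$ is covered by $m-1$ sets of $N$-diameter at most $1-3\eta$, where $\eta>0$. Their $\eta$-neighborhoods with respect to $N$ have $N$-diameter at most $1-\eta$. For large $i$, they cover $S_i$ and have $N_i$-diameter less than $1$, a contradiction.

For \ref{b_product}, let $\DIAM_N(S)=1$. Then $S \times \{0,1\}$ has diameter $1$, and each of its subsets of smaller diameter lies in one of the two layers. This gives ``$\ge$'' in both equations. Conversely, a set of $N'$-diameter $1$ is contained in $S \times I$, where $S$ is its projection onto $\bR^n$, $\DIAM_N(S) \le 1$, and $I$ is an interval of length $1$. Splitting $S$ into sets of diameter less than $1$ and bisecting $I$, we obtain ``$\le$''.
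\end{proof}


\section{Polyhedral norms}

We first record a simple reduction, which shows that a gap requires a unit ball with infinitely many extreme points.

\begin{proposition}\label{prop_poly}
If $N$ is polyhedral, then every compact set $S$ of diameter $1$ has a finite subset $V$ of diameter $1$ with $b_N(V)=b_N(S)$. In particular, $b(N)=b_f(N)$.
\end{proposition}

\begin{proof}
Write $N=\max_{f \in \Phi} f$ with a finite set $\Phi=-\Phi$ of linear functionals. Put $h(f)=\max_{x \in S} f(x)$, so that $h(f)+h(-f) \le 1$, and
$$
T_\eta(x)=\{f \in \Phi: f(x) \ge h(f)-\eta\} \quad\mbox{ for } x \in S,\ \eta \ge 0.
$$
If a set $T \subseteq \Phi$ is not contained in any $T_0(y)$, $y \in S$, then $\max_{f \in T}(h(f)-f(x))$ has a positive minimum on $S$. Since $\Phi$ is finite, we can therefore fix $\eta>0$ such that every $T_\eta(x)$ is contained in some $T_0(y)$, and such that $h(f)+h(-f)>1-\eta$ implies $h(f)+h(-f)=1$. Then there are a finite set $V \subseteq S$ and a map $x \mapsto x^*$ from $S$ to $V$ with $T_\eta(x) \subseteq T_0(x^*)$.

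Let $x,y \in S$ and $f \in \Phi$ satisfy $f(x-y)>1-\eta$. Then $h(f)+h(-f)=1$, and the non-negative numbers $h(f)-f(x)$ and $h(-f)+f(y)$ have a sum less than $\eta$. Hence $f \in T_0(x^*)$ and $-f \in T_0(y^*)$, which yields $N(x^*-y^*)=f(x^*-y^*)=1$. Thus $V$ has diameter $1$, and every proper coloring of $G_N(V)$ pulls back to a partition of $S$ into sets of diameter at most $1-\eta$. This shows $b_N(S) \le b_N(V)$; the converse is trivial.
\end{proof}


\section{Sets of diameter one in the Euclidean plane}

In this section all distances are Euclidean, and $u(\theta)=(\cos\theta,\sin\theta)$. Our aim is a compact set with rational coordinates that cannot be split into two parts of smaller diameter. We begin with three auxiliary statements. The first is contained in the description of straight-line thrackles in \cite{Woodall1}, and the second is the reason why the rational plane is two-colorable \cite{Woodall2}. We include the short proofs.

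\begin{lemma}\label{lem_cycle}
Let $G$ be the diameter graph of a finite set $W \subseteq \bR^2$, and let $v$ be a vertex of an odd cycle of $G$. Then $G-v$ is bipartite.
\end{lemma}

\begin{proof}
Let $Z$ be any odd cycle of $G$, and let $x$ be a vertex of $Z$ with neighbors $y,y'$ in $Z$. Denote by $I_Z(x)$ the shorter closed arc of the unit circle between $x-y$ and $x-y'$. (These vectors are not opposite, because $|y-y'| \le 1$.) By Lemma~\ref{lem_basics}\ref{b_support},
\begin{equation}\label{eq_unique}
x \mbox{ is the only maximizer of } \langle e,\cdot\rangle \mbox{ on } W \quad\mbox{ for all } e \in I_Z(x).
\end{equation}
Let $x_1,\ldots,x_k$ be the consecutive vertices of $Z$. In the sequence of arcs $(-1)^j I_Z(x_j)$, $j=1,\ldots,k$, any two successive members have a common endpoint. The first arc contains $x_k-x_1$ and, since $k$ is odd, the last one contains $x_1-x_k$. Thus their union contains a semicircle, and the arcs $\pm I_Z(x_j)$ cover the unit circle.

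Now let $v$ lie on an odd cycle $Z$, with neighbors $w,w'$, and assume that another odd cycle $Z'$ avoids $v$. By \eqref{eq_unique}, $I_Z(v)$ meets none of the arcs $I_{Z'}(x)$. So it is covered by the closed arcs $-I_{Z'}(x)$, which are pairwise disjoint, again by \eqref{eq_unique}. Being connected, $I_Z(v)$ lies in a single arc $-I_{Z'}(x)$. Then $x$ minimizes both $\langle v-w,\cdot\rangle$ and $\langle v-w',\cdot\rangle$ on $W$. Lemma~\ref{lem_basics}\ref{b_support} gives $w=x=w'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem_parity}
The sum of an odd number of unit vectors from $\bQ^2$ is different from $o$.
\end{lemma}

\begin{proof}
Write each vector as $(p/r,q/r)$ with $\gcd(p,q,r)=1$. Considering $p^2+q^2=r^2$ modulo $4$, we see that $r$ and $p+q$ are odd. Add both coordinates of all vectors and multiply by the product of the denominators. The result is a sum of an odd number of odd integers, and so it is not zero.
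\end{proof}

\begin{lemma}\label{lem_alternating}
If $\varphi_0<\varphi_1<\dots<\varphi_{2k} \le \varphi_0+\pi$, then $\big|\sum_{j=0}^{2k} (-1)^j u(\varphi_j)\big| \le 1$.
\end{lemma}

\begin{proof}
Let $e$ be a unit vector and $h(\varphi)=\langle e,u(\varphi)\rangle$. The integrals of $|h'|$ and $h'$ over $[\varphi_0,\varphi_0+\pi]$ are $2$ and $-2h(\varphi_0)$, respectively. Hence
$$
\sum_{j=0}^{2k} (-1)^j h(\varphi_j)
= h(\varphi_0)+\sum_{j=1}^k \int_{\varphi_{2j-1}}^{\varphi_{2j}} h'
\le h(\varphi_0)+\int_{\varphi_0}^{\varphi_0+\pi} \frac{|h'|+h'}{2}=1. \qedhere
$$
\end{proof}

The set that we construct now can be seen as the vertex set of a Reuleaux polygon with infinitely many sides.

\begin{proposition}\label{prop_rational}
There is a compact set $C \subseteq \bQ^2$ of diameter $1$ that cannot be covered by two sets of diameter less than $1$.
\end{proposition}

\begin{proof}
\emph{Step 1. Choice of the directions. }
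Call an angle $\theta$ \emph{good} if $u(\theta) \in \bQ^2$. The good angles are dense in $\bR$. Put
$$
\Delta(a)=\{(\alpha,\beta): a<\alpha<\beta<\pi\}, \qquad \Psi(\alpha,\beta)=u(\alpha)-u(\beta), \qquad e=(1,0).
$$
The map $\Psi$ is open on $\Delta(0)$, because its Jacobian determinant does not vanish there. We shall choose good angles $0<\theta_0<\theta_1<\dots<\pi$ such that, for all $k \ge 0$,
\begin{equation}\label{eq_remainder}
r_k:=e-\sum_{j=0}^{k-1} \Psi(\theta_{2j},\theta_{2j+1}) \in \Psi(\Delta(a_k)),
\end{equation}
where $a_0=0$ and $a_k=\max\big\{\theta_{2k-1},\pi-\frac{\pi}{k+1}\big\}$ for $k \ge 1$, and such that $\theta_{2k}>a_k$.

For $k=0$, \eqref{eq_remainder} holds since $e=\Psi\big(\frac{\pi}{3},\frac{2\pi}{3}\big)$. Suppose that $r_k=\Psi(\alpha,\beta)$ with $(\alpha,\beta) \in \Delta(a_k)$. Fix $\beta_0<\pi$ larger than $\beta$ and than $\pi-\frac{\pi}{k+2}$, and let $U=\{(\sigma,\tau) \in \Delta(a_k): \tau<\beta_0\}$. Then $\Psi(U)$ is a neighborhood of $r_k$, and the open set $\Psi(\Delta(\beta_0))$ contains arbitrarily short vectors. Consequently, the open set
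$$
\{(\sigma,\tau) \in U: r_k-\Psi(\sigma,\tau) \in \Psi(\Delta(\beta_0))\}
$$
is non-empty, and we pick a pair $(\theta_{2k},\theta_{2k+1})$ of good angles from it. As $a_{k+1}<\beta_0$, this gives \eqref{eq_remainder} for $k+1$. Note that $\theta_k \to \pi$ and $r_k \to o$.

\emph{Step 2. Definition of $C$. }
Let $p_k=\sum_{j=0}^{k-1} (-1)^j u(\theta_j)$ for $k \ge 0$. Then $p_0=o$, $|p_{k+1}-p_k|=1$, and
\begin{equation}\label{eq_limits}
p_{2k}=e-r_k \to e, \qquad p_{2k+1}=p_{2k}+u(\theta_{2k}) \to e+u(\pi)=o.
\end{equation}
Thus $C=\{e,p_0,p_1,\ldots\}$ is a compact subset of $\bQ^2$.

\emph{Step 3. The diameter of $C$ is $1$. }
Let $i<j$. If $j-i$ is odd, then Lemma~\ref{lem_alternating} gives $|p_j-p_i| \le 1$. If $j-i$ is even and $2k \ge j$, then
$$
p_{2k+1}-p_j+p_i=\sum_{l=j}^{2k} (-1)^l u(\theta_l)+\sum_{l=0}^{i-1} (-1)^{l+1} u(\theta_l+\pi).
$$
This is an alternating sum with an odd number of terms, whose angles increase and lie in $[\theta_j,\theta_j+\pi]$. By Lemma~\ref{lem_alternating}, its length is at most $1$. Letting $k \to \infty$ and using \eqref{eq_limits}, we obtain $|p_i-p_j| \le 1$.

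\emph{Step 4. Two parts do not suffice. }
If two sets of diameter less than $1$ cover $C$, then the points $p_0,p_1,p_2,\ldots$ belong to them alternately. So one of them contains all points $p_{2k}$. This is impossible, because $|p_{2k}-p_0| \to 1$.
\end{proof}


\section{A gap in every dimension greater than two}

The unit ball of our three-dimensional example is a circular cylinder whose upper and lower rims are slightly bevelled. The two flat faces that remain are copies of the convex hull of $C-C$.

\begin{theorem}\label{thm_gap}
For every $n \ge 3$, there is a norm $N$ on $\bR^n$ such that
$$
b_f(N)=5 \cdot 2^{n-3} \quad\mbox{ and }\quad b(N)=6 \cdot 2^{n-3}.
$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lem_basics}\ref{b_product}, we can assume that $n=3$. Let $C$ be the set from Proposition~\ref{prop_rational}, and put $F=\CONV(C-C)$. Since $C$ is not contained in a line, $F$ is the unit ball of a norm $\|\cdot\|_F$ on $\bR^2$. It is contained in the Euclidean unit disc. So every Euclidean unit vector in $F$ is an extreme point of $F$ and belongs to $C-C$. Hence
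\begin{equation}\label{eq_F_rational}
x \in F,\ |x|=1 \quad\Rightarrow\quad x \in \bQ^2.
\end{equation}
Fix $\varepsilon \in (0,1)$ such that $\varepsilon\|x\|_F \le \frac{1}{4}|x|$ for all $x \in \bR^2$, and define
$$
N(x,z)=\max\big\{|x|,\ |z|,\ \varepsilon\|x\|_F+(1-\varepsilon)|z|\big\} \quad\mbox{ for } (x,z) \in \bR^2 \times \bR.
$$
We have $N(x,0)=|x|$ and $N(o,z)=|z|$, as well as
\begin{gather}
|x| \le N(x,z) \le \max\left\{|x|,\tfrac{3}{4}\right\} \quad\mbox{ if } |x| \le 1,\ |z| \le \tfrac{1}{2}, \label{eq_N_low}\\
N(x,\pm 1) \ge 1, \quad\mbox{ with equality if and only if } x \in F. \label{eq_N_top}
\end{gather}
After a translation, every set of $N$-diameter $1$ lies in $W \times [0,1]$, where $W$ is its projection onto $\bR^2$, and $W$ has Euclidean diameter at most $1$. We call a point $(x,z)$ \emph{low} if $z \le \frac{1}{2}$ and \emph{high} otherwise.

\emph{Step 1. Verification of $b(N)=6$. }
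By \eqref{eq_N_top}, the set $C \times \{0,1\}$ has diameter $1$, and any two points from different layers have distance $1$. Each layer is isometric to $C$ and needs three parts. Thus $b(N) \ge 6$. Conversely, Borsuk's theorem for the Euclidean plane \cite{Borsuk} splits $W$ into three sets of diameter less than $1$. Separating low and high points over each of them, we obtain six sets, which have diameter less than $1$ by \eqref{eq_N_low}.

\emph{Step 2. Verification of $b_f(N) \ge 5$. }
Choose $x \in C-C$ and $y \in \bR^2$ with $|x|=|y|=|x-y|=1$. By \eqref{eq_N_low} and \eqref{eq_N_top}, the five points $(o,0)$, $(o,1)$, $(x,0)$, $(x,1)$, $\big(y,\frac{1}{2}\big)$ have mutual distances $1$.

\emph{Step 3. Verification of $b_f(N) \le 5$. }
Let $V \subseteq \bR^2 \times [0,1]$ be finite with $\DIAM_N(V)=1$, and let $G$ be the Euclidean diameter graph of its projection $W$. By \eqref{eq_N_low}, two low points of $V$, or two high points of $V$, are adjacent in $G_N(V)$ only if their projections are adjacent in $G$. If $G$ is bipartite, then we use two colors for the low points and two others for the high points, and we are done.

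Otherwise, let $x_1,\ldots,x_k,x_{k+1}=x_1$ be an odd cycle of $G$. We claim that, for some $j$, the set $V_j$ of all points of $V$ with projection $x_j$ contains no edge of $G_N(V)$. If this fails, then $(x_j,0),(x_j,1) \in V$ for all $j$. Hence $N(x_{j+1}-x_j,1) \le 1$, and \eqref{eq_N_top} gives $x_{j+1}-x_j \in F$. By \eqref{eq_F_rational}, the $k$ unit vectors $x_{j+1}-x_j$ belong to $\bQ^2$. Their sum is $o$, contradicting Lemma~\ref{lem_parity}. This proves the claim.

For such an index $j$, the graph $G-x_j$ is bipartite by Lemma~\ref{lem_cycle}. So four colors suffice for $V \setminus V_j$, as above, and a fifth color suffices for $V_j$.
\end{proof}

Together with Gr\"unbaum's result for planes \cite{Gruenbaum} and the trivial case $n=1$, this gives the following answer to Swanepoel's question.

\begin{corollary}
The equation $b(N)=b_f(N)$ holds for all norms $N$ on $\bR^n$ if and only if $n \le 2$.
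\end{corollary}


\section{Framed graphs}

From now on let $n \ge 3$ and $m \ge 2$. We introduce diameter graphs with an additional structure, which allows us to replace every vertex by many points on a short arc.

A \emph{framed graph} in $\bR^n$ consists of a finite non-empty graph without isolated vertices whose vertex set $V$ is a subset of $\bR^n$, of a vector $\ell_v \in \bR^n$ for every $v \in V$, and of linear functionals $f_{vw}=-f_{wv}$ for every edge $vw$, such that every edge $vw$ satisfies the following conditions:
\begin{enumerate}[label={(F\arabic*)}]
\item $f_{vw}(v-w)=1$, and $f_{vw}(w)<f_{vw}(x)<f_{vw}(v)$ for all $x \in V \setminus \{v,w\}$;\label{F1}
\item $\ell_v$ and $\ell_w$ are linearly independent, and $f_{vw}(\ell_v)=f_{vw}(\ell_w)=0$.\label{F2}
\end{enumerate}
Condition \ref{F1} implies
\begin{equation}\label{eq_strict}
|f_{vw}(x-y)|<1 \quad\mbox{ for all } x,y \in V \mbox{ with } \{x,y\} \ne \{v,w\}.
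\end{equation}
A norm $N$ is \emph{admissible} for the framed graph if $\DIAM_N(V) \le 1$ and $|f_{vw}| \le N$ for all edges $vw$. Then every edge has $N$-length $1$. We denote by $\cA_m$ the set of all norms on $\bR^n$ that are admissible for some framed graph of chromatic number at least $m$. Clearly,
\begin{equation}\label{eq_Am}
b(N) \ge b_f(N) \ge m \quad\mbox{ for all } N \in \cA_m.
\end{equation}

A finite set in a Euclidean space is \emph{acute} if any three of its points form an acute triangle. Such sets yield framed graphs at the cost of one dimension.

\begin{lemma}\label{lem_acute}
Let $A \subseteq \bR^{n-1}$ be an acute set of $m$ points whose mutual distances lie in $[\sigma,1]$, $\sigma>0$, and let $\lambda>1/\sigma$. Then there is $N \in \cA_m$ with $|x| \le N(x) \le \lambda|x|$ for all $x \in \bR^n$.
\end{lemma}

\begin{proof}
Since $n-1 \ge 2$, the skew-symmetric matrices that annihilate a given non-zero vector of $\bR^{n-1}$ form a proper subspace of the space of all skew-symmetric matrices. So there is an arbitrarily small skew-symmetric matrix $J$ with $Jp \ne Jq$ for all distinct $p,q \in A$. We consider the complete graph on $V=A \times \{0\}$. For distinct vertices $v=(p,0)$ and $w=(q,0)$, put
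$$
\ell_v=(Jp,1), \qquad f_{vw}(x,z)=\frac{\langle p-q,x\rangle-z\langle p-q,Jp\rangle}{|p-q|^2}.
$$
The identity $\langle p-q,Jp\rangle=\langle p-q,Jq\rangle$ gives $f_{wv}=-f_{vw}$ and $f_{vw}(\ell_v)=f_{vw}(\ell_w)=0$. The vectors $\ell_v,\ell_w$ are independent, because $Jp \ne Jq$, and \ref{F1} expresses that $A$ is acute. The maximum of the Euclidean norm and of all functions $|f_{vw}|$ is an admissible norm. It satisfies the claimed estimates if $J$ is small, since the Euclidean norm of $f_{vw}$ is at most $\sqrt{1+|Jp|^2}/\sigma$.
\end{proof}

The next lemma is a special case of a result of Ne\v{s}et\v{r}il and R\"odl \cite{NR}. We recall the proof, which is the probabilistic argument of Erd\H{o}s \cite{Erdos}.

\begin{lemma}\label{lem_girth}
Let $G$ be a finite graph with $\chi(G) \ge m$, and let $g \ge 3$ be an integer. Then there are a finite graph $H$ with $\chi(H) \ge m$ that has no cycle of length at most $g$, and a graph homomorphism $\varphi: H \to G$.
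\end{lemma}

\begin{proof}
Replace every vertex $v$ of $G$ by a set $W_v$ of $k$ vertices. For every edge $vw$, join the pairs from $W_v \times W_w$ independently with probability $p=k^{-1+1/(2g)}$. As $k \to \infty$, the expected number of cycles of length at most $g$ is $O(k^{1/2})$. The probability that, for some edge $vw$, there are subsets of $W_v$ and $W_w$ of size at least $\frac{k}{2m}$ with no edge between them is $O\big(4^k\exp(-pk^2/(4m^2))\big)=o(1)$. So, for large $k$, there is an outcome without such subsets and with at most $k/2$ short cycles. Delete one vertex from each short cycle to obtain $H$, and let $\varphi$ map the remaining vertices of $W_v$ to $v$.

If $H$ is colored with fewer than $m$ colors, then for each $v$ some color occurs at least $\frac{k}{2m}$ times in $W_v$. We give that color to $v$. Some edge of $G$ becomes monochromatic, and then $H$ has a monochromatic edge, too.
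\end{proof}

\begin{lemma}\label{lem_blowup}
Let $g \ge 3$. Every $N \in \cA_m$ is a limit of norms that are admissible for framed graphs of chromatic number at least $m$ without cycles of length at most $g$.
\end{lemma}

\begin{proof}
Let $N$ be admissible for a framed graph $G$ with vertex set $V$ and $\chi(G) \ge m$, and let $c$ be the centroid of $V$. By \ref{F1},
\begin{equation}\label{eq_centroid}
f_{vw}(v-c)>0>f_{vw}(w-c)
\end{equation}
for every edge $vw$. Through each $v \in V$ we draw the curve
$$
\gamma_v(t)=v+t\ell_v-t^2(v-c).
$$
Take $H$ and $\varphi$ from Lemma~\ref{lem_girth}, delete the isolated vertices of $H$, and assign pairwise distinct real numbers $\tau_x$ to the remaining vertices $x$. For $\delta>0$, put
$$
x^\delta=\gamma_{\varphi(x)}(\delta\tau_x), \qquad \ell_x^\delta=\gamma'_{\varphi(x)}(\delta\tau_x).
$$
These converge to $\varphi(x)$ and $\ell_{\varphi(x)}$ as $\delta \to 0$. All statements below refer to sufficiently small $\delta$. The points $x^\delta$ are pairwise distinct, because every $\gamma_v$ is injective near $0$.

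Consider an edge $xy$ of $H$, and let $v=\varphi(x)$ and $w=\varphi(y)$. By \ref{F2}, the vectors $\ell_x^\delta,\ell_y^\delta$ are independent, and the orthogonal projection of $f_{vw}$ onto the space of functionals vanishing on both of them converges to $f_{vw}$. Let $f=f_{xy}^\delta$ be the multiple of this projection with $f(x^\delta-y^\delta)=1$. Then $f_{yx}^\delta=-f_{xy}^\delta$ and $f_{xy}^\delta \to f_{vw}$, and \ref{F2} holds for the new data.

To check \ref{F1}, note that $f \circ \gamma_v$ is a strictly concave quadratic function by \eqref{eq_centroid}. Its derivative at $\delta\tau_x$ is $f(\ell_x^\delta)=0$. Hence $f(z^\delta)<f(x^\delta)$ for every vertex $z \ne x$ with $\varphi(z)=v$. If $\varphi(z) \ne v$, then the same inequality follows from $f_{vw}(\varphi(z))<f_{vw}(v)$ by continuity. In the same way we get $f(z^\delta)>f(y^\delta)$ for all $z \ne y$.

So we have realized $H$ as a framed graph. The $N$-diameter $d_\delta$ of its vertex set tends to $1$. The maximum of $N/d_\delta$ and of all functions $|f_{xy}^\delta|$ is an admissible norm for this framed graph. It converges to $N$, because $|f_{vw}| \le N$ for all edges of $G$.
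\end{proof}

\begin{lemma}\label{lem_regular}
Every norm $N$ that is admissible for a framed graph is a limit of strictly convex norms, and also a limit of smooth norms, that are admissible for the same framed graph.
\end{lemma}

\begin{proof}
Let $x,y$ be distinct vertices. Put $f=f_{xy}$ if $xy$ is an edge; otherwise, let $f$ be any linear functional with $f(x-y)=1$. For $\kappa>0$, the norm
$$
Q_{xy}^\kappa(u)=\Big(f(u)^2+\kappa\,\big|u-f(u)(x-y)\big|^2\Big)^{1/2}
$$
has an ellipsoid as unit ball and satisfies $Q_{xy}^\kappa(x-y)=1$ and $Q_{xy}^\kappa \ge |f|$.

If $xy$ is an edge and $\kappa$ is small, then $V$ has $Q_{xy}^\kappa$-diameter $1$ by \eqref{eq_strict}. So the maximum $N_1$ of these norms over all edges is admissible and strictly convex. The same is then true for $(1-\eta)N+\eta N_1$, $0<\eta<1$, which gives the first claim.

As $\kappa \to \infty$, the unit ball of $Q_{xy}^\kappa$ shrinks to the segment with endpoints $\pm(x-y)$. By \eqref{eq_strict} and $Q_{xy}^\kappa \ge |f|$, it is contained in
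$$
P=\{u \in \bR^n: |f_{vw}(u)| \le 1 \mbox{ for all edges } vw\}
$$
if $\kappa$ is large. Let $K$ be the convex hull of these ellipsoids, taken over all pairs $x,y$. Then $V-V \subseteq K \subseteq P$. The body $K$ is smooth. Indeed, a boundary point is a convex combination, with positive coefficients, of points of the ellipsoids, and every supporting hyperplane at that boundary point supports the ellipsoids at those points. If $B$ is the unit ball of $N$, then the Minkowski combinations $(1-\eta)B+\eta K$, $0<\eta<1$, are smooth as well, and they lie between $V-V$ and $P$. So they are unit balls of admissible norms.
\end{proof}


\section{An exponential gap for smooth and strictly convex norms}

For $\delta>0$ and an integer $k \ge 2$, we define three sets of exceptional norms. Let $\cS_\delta$ consist of all $N \in \cN$ whose unit sphere contains a segment of Euclidean length at least $\delta$, and let $\cS^*_\delta$ consist of all norms whose dual norm belongs to $\cS_\delta$. With
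$$
r=n(k-1)+1,
$$
let $\cD_{k,\delta}$ consist of all $N \in \cN$ for which there are points $p_1,\ldots,p_k$, forming a set of $N$-diameter at most $1$, and $r$ differences $u_j=p_{\alpha_j}-p_{\beta_j}$ such that
\begin{equation}\label{eq_D}
N(u_j)=1 \quad\mbox{ and }\quad |u_j \pm u_l| \ge \delta \quad\mbox{ for all distinct } j,l \in \{1,\ldots,r\}.
\end{equation}
All three sets are closed in $\cN$ by compactness; in the last case one can assume that $p_1=o$.

The following lemma adapts the perturbation of facets from \cite{ABS}. In our setting, the facets that carry the edges of a framed graph cannot be shifted freely, but only by moving the vertices. If the graph has no short cycles, then this leaves enough freedom.

\begin{lemma}\label{lem_generic}
Every $N \in \cA_m$ is a limit of norms from $\cA_m \setminus \cD_{k,\delta}$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem_blowup} and \ref{lem_regular}, we can assume that $N$ is strictly convex and admissible for a framed graph $G$ with vertex set $V$ that satisfies $\chi(G) \ge m$ and has no cycle of length at most $r$. Let $\cU$ be an open neighborhood of $N$. Since $N \notin \cS_\delta$, we can assume that $\cU \cap \cS_\delta=\emptyset$. We have to find a norm in $\cU \cap \cA_m$ that does not belong to $\cD_{k,\delta}$.

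\emph{Step 1. A family of polyhedral norms. }
Fix $\eta \in \big(0,\frac{1}{2}\big)$ such that $\cU$ contains all norms between $(1-2\eta)N$ and $N$. Choose linear functionals $h_1,\ldots,h_q$ with
$$
(1-2\eta)N \le \max_i |h_i| \le (1-\eta)N.
$$
We orient every edge $e=vw$ and write $f_e=f_{vw}$. For $\xi=(\xi_v)_{v \in V} \in (\bR^n)^V$ and $s \in \bR^q$, put $t_e=1+f_e(\xi_v-\xi_w)$ and
$$
N_{\xi,s}=\max\left\{\max_e \frac{|f_e|}{t_e},\ \max_i \frac{|h_i|}{s_i}\right\}.
$$
Let $\Omega$ be a sufficiently small open neighborhood of the parameter given by $\xi_v=o$ for all $v$ and $s=(1,\ldots,1)$, and let $(\xi,s) \in \Omega$. Then $N_{\xi,s}$ is a norm from $\cU$. The points $v+\xi_v$, the vectors $\ell_v$ and the functionals $\pm f_e/t_e$ realize $G$ as a framed graph, because the inequalities in \ref{F1} are strict. The norm $N_{\xi,s}$ is admissible for it, since $|h_i| \le 1-\eta$ on $V-V$. Thus $N_{\xi,s} \in \cU \cap \cA_m$ for all $(\xi,s) \in \Omega$.

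\emph{Step 2. Choice of the parameters. }
We list the functionals $f_e$ and $h_i$ as one family $(\psi_\iota)_{\iota \in I}$ and denote the corresponding denominators $t_e$ and $s_i$ by $\omega_\iota$. Each $\omega_\iota$ is an affine function of $(\xi,s)$. By a \emph{pattern} we mean a choice of distinct indices $\iota_1,\ldots,\iota_r \in I$ and of pairs $(\alpha_j,\beta_j) \in \{1,\ldots,k\}^2$, $j=1,\ldots,r$. Given a pattern, the $r$ linear forms
$$
L_j(p_1,\ldots,p_k)=\psi_{\iota_j}(p_{\alpha_j}-p_{\beta_j})
$$
on $(\bR^n)^k$ vanish whenever $p_1=\dots=p_k$. So they lie in a space of dimension $n(k-1)<r$, and we can fix a non-trivial relation
\begin{equation}\label{eq_relation}
c_1L_1+\dots+c_rL_r=0,
\end{equation}
whose coefficients do not depend on $(\xi,s)$.

The affine function $\sum_j c_j\omega_{\iota_j}$ is not constant. This is clear if one of the variables $s_i$ occurs with a non-zero coefficient. Otherwise, the indices $\iota_j$ with $c_j \ne 0$ correspond to a non-empty set of at most $r$ edges of $G$. These edges form a forest. Let $v$ be a leaf of it, and let $e$ be the edge of the forest at $v$. Then the dependence of our function on $\xi_v$ is given by a non-zero multiple of $f_e(\xi_v)$.

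There are only finitely many patterns. Hence we can choose $(\xi,s) \in \Omega$ such that
\begin{equation}\label{eq_nonzero}
c_1\omega_{\iota_1}+\dots+c_r\omega_{\iota_r} \ne 0 \quad\mbox{ for every pattern.}
\end{equation}

\emph{Step 3. Verification of $N_{\xi,s} \notin \cD_{k,\delta}$. }
Assume that points $p_1,\ldots,p_k$ and differences $u_j=p_{\alpha_j}-p_{\beta_j}$ satisfy \eqref{eq_D} for the norm $N_{\xi,s}$. After exchanging $\alpha_j$ and $\beta_j$ where necessary, we find indices $\iota_j$ with $\psi_{\iota_j}(u_j)=\omega_{\iota_j}$. If $\iota_j=\iota_l$ for some $j \ne l$, then the segment between $u_j$ and $u_l$ lies in the unit sphere of $N_{\xi,s}$ and has length at least $\delta$. This is excluded by $\cU \cap \cS_\delta=\emptyset$. So we have obtained a pattern with $L_j(p_1,\ldots,p_k)=\omega_{\iota_j}$ for all $j$, and \eqref{eq_relation} contradicts \eqref{eq_nonzero}.
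\end{proof}

\begin{theorem}\label{thm_generic}
Every neighborhood of a norm from $\cA_m$ contains a smooth and strictly convex norm $N$ such that every diameter graph $G_N(V)$ with $k \ge 2$ vertices has at most $n(k-1)$ edges, and
$$
b_f(N) \le 2n, \qquad b(N) \ge m.
$$
\end{theorem}

\begin{proof}
The closure $\overline{\cA_m}$ of $\cA_m$ in $\cN$ is a complete metric space. By \eqref{eq_Am} and Lemma~\ref{lem_basics}\ref{b_closed}, all its members satisfy $b(N) \ge m$. By Lemmas~\ref{lem_regular} and \ref{lem_generic}, the complements of the closed sets $\cS_{1/j}$, $\cS^*_{1/j}$ and $\cD_{k,1/j}$, where $j \ge 1$ and $k \ge 2$ are integers, meet $\overline{\cA_m}$ in dense open subsets. According to Baire's theorem, the norms $N \in \overline{\cA_m}$ that avoid all these countably many sets are dense in $\overline{\cA_m}$.

Every such $N$ is strictly convex and smooth. Assume that some graph $G_N(V)$ with $k$ vertices has $n(k-1)+1$ distinct edges. By Lemma~\ref{lem_basics}\ref{b_support}, no two of the corresponding difference vectors are equal or opposite. Then $N \in \cD_{k,1/j}$ for large $j$, a contradiction. This proves the bound on the number of edges.

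The bound applies to all subsets of $V$ as well. Hence every non-empty induced subgraph of $G_N(V)$ has a vertex of degree at most $2n-1$. Removing such vertices one at a time and coloring them in reverse order, we obtain $\chi(G_N(V)) \le 2n$.
\end{proof}

\begin{corollary}\label{cor_exp}
For every $n \ge 3$, there is a smooth and strictly convex norm $N$ on $\bR^n$ with
$$
b_f(N) \le 2n \quad\mbox{ and }\quad b(N) \ge 2^{n-2}+1.
$$
In particular, $b_f(N)<b(N)$ if $n \ge 6$.
\end{corollary}

\begin{proof}
Gerencs\'er and Harangi \cite{GH} proved that $\bR^d$ contains an acute set of $2^{d-1}+1$ points for every $d \ge 2$. With $d=n-1$, Lemma~\ref{lem_acute} shows that $\cA_m \ne \emptyset$ for $m=2^{n-2}+1$. Now apply Theorem~\ref{thm_generic}.
\end{proof}

\begin{remark}
By Corollary~\ref{cor_exp} and \eqref{eq_RZ}, the largest value of $b(N)/b_f(N)$ over all norms on $\bR^n$ lies between $2^{n-3}/n$ and $O(2^n n \log n)$. So it is determined up to a polynomial factor.
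\end{remark}

A weaker exponential gap can be achieved by an almost Euclidean norm.

\begin{corollary}\label{cor_eucl}
Let $0<\varepsilon \le \frac{1}{3}$, and let $n$ be so large that $m=\big\lfloor \exp(\varepsilon^2(n-1)/16)\big\rfloor \ge 2$. Then there is a smooth and strictly convex norm $N$ on $\bR^n$ such that $b_f(N) \le 2n$, $b(N) \ge m$, and
$$
|x| \le N(x) \le (1+\varepsilon)|x| \quad\mbox{ for all } x \in \bR^n.
$$
\end{corollary}

\begin{proof}
Choose $m$ points of $\{-1,1\}^{n-1}$ independently and uniformly at random. By Hoeffding's inequality, a given pair $p,q$ satisfies $|\langle p,q\rangle| \ge \varepsilon(n-1)/2$ with probability at most $2\exp(-\varepsilon^2(n-1)/8) \le 2/m^2$. Since there are fewer than $m^2/2$ pairs, there is a choice in which no pair does so. Then the ratio of the largest and the smallest distance between the points is less than
$$
\sqrt{\frac{2+\varepsilon}{2-\varepsilon}}<1+\varepsilon<\sqrt{2}.
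$$
In particular, the points form an acute set. After scaling it to diameter $1$, we apply Lemma~\ref{lem_acute} with some $\lambda<1+\varepsilon$. Theorem~\ref{thm_generic} gives a norm close to the one obtained in this way, and a suitable multiple of it has all required properties.
\end{proof}


\section{Open questions}

\subsection{Classical norms}
Our results do not decide Kalai's question \cite[Problem~2.2]{Kalai} whether $b=b_f$ holds in every Euclidean space. The norms in Corollary~\ref{cor_eucl} are close to the Euclidean one, but their bound on $b_f$ comes from a generic perturbation. Does Proposition~\ref{prop_poly}, in the form $b(N)=b_f(N)$, extend to the $l_p$-norms or to all norms with a semialgebraic unit ball?

\subsection{Low dimensions}
The norms from Theorem~\ref{thm_gap} are neither smooth nor strictly convex, and Corollary~\ref{cor_exp} separates the two numbers only for $n \ge 6$. Is there a strictly convex norm with $b_f<b$ in dimension $3$, $4$ or $5$? Is there a three-dimensional space with $b_f=4<b$, or one with $b \ge b_f+2$?

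\subsection{The largest gap}
Among all norms on $\bR^n$ with $b_f \le 2n$, how large can $b$ be? Can one find explicit norms with an exponential gap, without an appeal to Baire's theorem?


\end{document}
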